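\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{scit}{}{}{\itshape}{}{\scshape}{.}{.7em}{}
\newtheoremstyle{scrm}{}{}{}{}{\scshape}{.}{.7em}{}
\theoremstyle{scit}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{scho}[theo]{Scholium}
\theoremstyle{scrm}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Vtf}{V_{\mathrm{tf}}\text{-}\U}
\newcommand{\Ctop}{\widetilde{C}^{\bullet}_{\mathrm{top}}}
\newcommand{\Calg}{\widetilde{C}^{\bullet}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\intertitle}[1]{\bigskip\noindent\textsc{#1}\par\medskip}
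\begin{document}

\begin{center}
\large\textbf{Syzygies over the Steenrod algebra and the complexes\\
of a finite $(\mathbb{Z}/2)^n$-CW-complex: a proof by linear forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $V$ be an elementary abelian $2$-group of dimension $n$. Cohomology is taken with coefficients in $\F$, and $R$ denotes $H^*V$, the polynomial algebra on the dual space $V^*$. For a subgroup $W\subset V$, the subalgebra $R_W:=H^*(V/W)$ is generated by the space $W^\perp$ of linear forms that vanish on $W$. We write $A$ for the mod $2$ Steenrod algebra, $V\text{-}\U$ for the category of unstable $R$-$A$-modules, and $\Vtf$ for the full subcategory of those that are finitely generated over $R$.

Bourguiba, Lannes, Schwartz and Zarati \cite{BLSZ} attach a ``topological'' complex to a finite $V$-CW-complex and an ``algebraic'' complex to an object of $\Vtf$. Their main theorems say how far these complexes are exact. We give a short proof of these theorems, based on the Koszul complex of a few linear forms. (The numbering quoted from \cite{BLSZ} is that of the arXiv version of May 2021.)

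\intertitle{The topological complex}

Let $X$ be a finite $V$-CW-complex, and let $F_pX$ be the union of the fixed sets $X^W$ with $\codim W\le p$. The complex $\Ctop X$ is
$$
H^*_VX\to H^*_V(F_0X)\to\Sigma^{-1}H^*_V(F_1X,F_0X)\to\dots\to\Sigma^{-n}H^*_V(F_nX,F_{n-1}X).
$$
Its first term sits in degree $-1$. The first arrow is restriction, and the others are the connecting homomorphisms of triples.

\begin{theo}[{\cite[0.1]{BLSZ}}]\label{free}
The complex $\Ctop X$ is acyclic if and only if $H^*_VX$ is a free $R$-module.
\end{theo}

This is the extreme case of a statement about syzygies.

\begin{defi}
Let $j\ge0$. An $\mathbb{N}$-graded $R$-module $M$ is an \emph{$R$-$j$-syzygy} if there is an exact sequence of $\mathbb{N}$-graded $R$-modules
$$
0\to M\to L^0\to\dots\to L^{j-1}
$$
in which each $L^k$ is free. An object of $\Vtf$ is a \emph{$(\Vtf)$-$j$-syzygy} if such a sequence exists in $\Vtf$, each $L^k$ being free over $R$.
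\end{defi}

\begin{theo}[{\cite[0.9]{BLSZ}}]\label{top}
Let $X$ be a finite $V$-CW-complex, $M=H^*_VX$ and $j\ge0$. The following properties are equivalent:
\begin{itemize}
\item[(i)] $M$ is a $(\Vtf)$-$j$-syzygy;
\item[(ii)] $M$ is an $R$-$j$-syzygy;
\item[(iii)] $H^p\,\Ctop X=0$ for $p\le j-2$;
\item[(iv)] $M$ is free over $R_W$ for every $W$ with $\codim W\le j$.
\end{itemize}
\end{theo}

We have added property (iv) to the statement of \cite{BLSZ}, because the proof passes through it.

\intertitle{The algebraic complex}

For $M$ in $V\text{-}\U$, let $F^pM$ be the intersection of the kernels of all morphisms $M\to R\otimes_{R_W}N$, where $\codim W<p$ and $N$ is in $V/W\text{-}\U$. The definition in \cite{BLSZ} uses only the adjunction unit $M\to R\otimes_{R_W}\mathrm{Fix}_{(V,W)}M$ for each $W$. Every other morphism factors through this unit, so the two definitions agree.

Put $\Gr^p=F^p/F^{p+1}$ and choose an injective resolution $M\to I^\bullet$ in $V\text{-}\U$. The complex $\Calg M$ is
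$$
M\to H^0(\Gr^0I^\bullet)\to H^1(\Gr^1I^\bullet)\to\dots\to H^n(\Gr^nI^\bullet).
$$
Again $M$ sits in degree $-1$. The first arrow is induced by $I^\bullet\to\Gr^0I^\bullet$, and the others are connecting homomorphisms. The complex does not depend on the resolution.

\begin{theo}[{\cite[0.2 and 0.10]{BLSZ}}]\label{alg}
The equivalences of Theorem~\ref{top} hold for every object $M$ of $\Vtf$, with $\Calg M$ in place of $\Ctop X$. In particular, $\Calg M$ is acyclic if and only if $M$ is free over $R$.
\end{theo}

\intertitle{On earlier proofs}

1) For tori, exactness in the free case is due to Atiyah \cite[Lecture 7]{At} and Bredon \cite{Br}; see \cite{Fr} for the history. They split the complex inductively into short exact sequences, using Cohen--Macaulay modules and Krull dimension. Proposition~\ref{couple} is their induction, run with a different invariant. This invariant needs no dimension theory, and it makes the induction work for every $j$.

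\smallskip
2) The equivalence (ii)$\Leftrightarrow$(iii) of Theorem~\ref{top} is due to Allday, Franz and Puppe \cite[Theorem 10.2]{AFP2}, who also treat odd primes and more general spaces. Property (iv) is the analogue of a condition in their theorem for tori \cite[Theorem 5.7]{AFP1}. The shortest earlier proof of (ii)$\Leftrightarrow$(iii) that we know is in \cite[\S3]{AFP2}. It localizes at all prime ideals. Its inputs are the Cohen--Macaulay property of the terms, the Auslander--Buchsbaum formula, the characterization of syzygies by local depth, and the fact that the localized complex cannot fail to be exact at only two adjacent places. None of these is used below.

\smallskip
3) For the implication (ii)$\Rightarrow$(i), and for Theorem~\ref{alg}, the only proof we know is that of \cite{BLSZ}. (Powell \cite{Po} has recently recovered the algebraic complexes of a particular family of free modules of rank one by Koszul duality.) That proof uses the functors $\mathrm{Fix}$, the derived functors of the finite part, a bicomplex built from Steinberg modules, and a comparison of the two complexes. We keep its idea of assembling the free modules $L^k$ from the cohomology of fixed sets, but we assemble them into an ordinary \v{C}ech complex. The argument for the exactness of this complex is a variant of the acyclicity lemma of Peskine and Szpiro \cite{PS}, and it rests on the same lemma as (iv)$\Rightarrow$(iii).

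\smallskip
4) Our proof of Theorem~\ref{top} is self-contained. The proof of Theorem~\ref{alg} quotes one result, the description by Lannes and Zarati \cite{LZ} of the injectives from which $\Calg M$ is defined. This result is also an input of \cite{BLSZ}. We do not need the comparison map between the two complexes \cite[0.3 and 0.11]{BLSZ}, and we do not reconstruct it.

\bigskip\noindent
The note is arranged as follows.

\medskip\noindent
\textbf{1.} Recollections on induced modules and Koszul homology\\
\textbf{2.} Three propositions on exactness\\
\textbf{3.} The topological complex\\
\textbf{4.} The algebraic complex

\section{Recollections on induced modules and Koszul homology}

Modules are graded and, localizations apart, bounded below. Shifts of degree have no effect on the notions of this section, so homomorphisms of $R$-modules may be homogeneous of any degree. For $W\subset V$ we put
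$$
e_W:=\prod_{u\in V^*-W^\perp}u .
$$
A module $T$ is \emph{$e_W$-torsion} if $T[e_W^{-1}]=0$. An $R$-module is \emph{induced from $W$} if it is isomorphic to $R\otimes_{R_W}N$ for some $R_W$-module $N$. We use three standard facts.

\medskip\noindent
(R.1) If $u_1,\dots,u_d$ is a basis of a complement of $W^\perp$ in $V^*$, then $R\otimes_{R_W}N=\F[u_1,\dots,u_d]\otimes N$. In particular $R$ is free over $R_W$. Any form outside $W^\perp$ can serve as $u_1$, so $e_W$ acts injectively on every module induced from $W$.

\medskip\noindent
(R.2) Let $c=\codim W$. Then $\Tor_*^{R_W}(\F,N)$ is the homology of the Koszul complex of $N$ on a basis of $W^\perp$. So $\Tor_i$ vanishes for $i>c$, and $\Tor_c$ is, up to a shift, the set of elements of $N$ killed by $W^\perp$. If $N$ is an $R$-module, these groups are $R$-modules, and their formation commutes with localization.

\medskip\noindent
(R.3) An $R_W$-module $N$ has a free resolution of length at most $c$, and it is free if and only if $\Tor_1^{R_W}(\F,N)=0$.

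\intertitle{The level of a module}

For $j=0$ all four properties in Theorems~\ref{top} and~\ref{alg} hold trivially. \emph{From now on we fix an integer $j\ge1$.}

\begin{defi}
Let $p\ge0$. An $R$-module $N$ has \emph{level $\le p$} if $\Tor_i^{R_W}(\F,N)=0$ for all $i>p$ and all $W$ with $\codim W\le j$. It is \emph{$p$-negligible} if it is $e_W$-torsion for all $W$ with $\codim W\le p$.
\end{defi}

By (R.3), \emph{property (iv) says that $M$ has level $0$}.

\begin{lem}\label{level}
{\em (a)} Every module has level $\le j$.

{\em (b)} A direct sum of modules induced from subgroups of codimension $p$ has level $\le p$. In particular, free modules have level $0$.

{\em (c)} Let $0\to N'\to N\to N''\to0$ be exact, with $N$ of level $\le p$. Then $N'$ has level $\le p$ if and only if $N''$ has level $\le p+1$.
\end{lem}

\begin{proof}
Point (a) is contained in (R.2). By (R.1) and (R.3), a module as in (b) has an $R$-free resolution of length at most $p$, and this resolution is free over every $R_W$. In (c), the long exact sequence gives $\Tor^{R_W}_{i+1}(\F,N'')\cong\Tor^{R_W}_i(\F,N')$ for $i>p$ and $\codim W\le j$.
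\end{proof}

The next lemma is the key to all that follows.

\begin{lem}\label{key}
Let $p<j$, and let $\alpha:K\to N$ be a homomorphism between modules of level $\le p$. If $\ker\alpha$ is $p$-negligible, then $\alpha$ is injective and $\coker\alpha$ has level $\le p+1$.
\end{lem}

\begin{proof}
Suppose that $T:=\ker\alpha$ is nonzero. Let $T_W$ be the submodule of elements of $T$ killed by $W^\perp$. Since $T_V=T$, there is a minimal $W$ with $T_W\ne0$. For $u\notin W^\perp$, the kernel of $u$ on $T_W$ is $T_{W\cap\ker u}$, which vanishes by minimality. So $e_W$ acts injectively on $T_W$. As $T$ is $p$-negligible, this forces $\codim W>p$.

Choose $W'\supset W$ of codimension $p+1\le j$. Then $W'^\perp$ kills $T_W$, so $\Tor^{R_{W'}}_{p+1}(\F,K)\ne0$ by (R.2). This contradicts the hypothesis on $K$. Hence $\alpha$ is injective, and \ref{level}(c) gives the level of its cokernel.
\end{proof}

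\section{Three propositions on exactness}

The first proposition will give (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv), the second (iv)$\Rightarrow$(iii), and the third (iv)$\Rightarrow$(i).

\begin{pro}\label{descent}
Let $0\to M\to N^0\to\dots\to N^{j-1}$ be exact, with $N^p$ of level $\le p$ for each $p$. Then $M$ has level $0$.
\end{pro}

\begin{proof}
Cut the sequence into short exact sequences $0\to K^p\to N^p\to K^{p+1}\to0$ for $0\le p<j$, with $K^0=M$. The module $K^j$ has level $\le j$ by \ref{level}(a). By \ref{level}(c) and descending induction, $K^p$ has level $\le p$.
\end{proof}

\begin{pro}\label{couple}
Suppose given, for each $p\ge0$, an exact sequence of $R$-modules
$$
K^{p+1}\xrightarrow{\ \iota\ }K^p\xrightarrow{\ \alpha\ }E^p\xrightarrow{\ \beta\ }K^{p+1}\xrightarrow{\ \iota\ }K^p ,
$$
with $E^p$ of level $\le p$ and $K^{p+1}$ $p$-negligible. If $K^0$ has level $0$, then the sequence
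$$
0\to K^0\xrightarrow{\ \alpha\ }E^0\xrightarrow{\ \alpha\beta\ }E^1\xrightarrow{\ \alpha\beta\ }\dots\xrightarrow{\ \alpha\beta\ }E^{j-1}
$$
is exact.
\end{pro}

\begin{proof}
Let $p<j$, and assume inductively that $K^p$ has level $\le p$. The kernel of $\alpha:K^p\to E^p$ is a quotient of $K^{p+1}$, hence $p$-negligible. By \ref{key}, $\alpha$ is injective. So $\iota=0$, the sequence $0\to K^p\to E^p\to K^{p+1}\to0$ is exact, and $K^{p+1}$ has level $\le p+1$. It remains to splice these $j$ short exact sequences.
\end{proof}

\intertitle{The \v{C}ech complex of a fixed point system}

\begin{defi}
A \emph{fixed point system} is a covariant functor $W\mapsto M(W)$, from the subgroups of $V$ ordered by inclusion to $\Vtf$, such that:
\begin{itemize}
\item[(F.1)] the $R$-module $M(W)$ is induced from $W$;
\item[(F.2)] for all $U$ and $W$, the map $M(U)\to M(U+W)$ becomes an isomorphism when $e_W$ is inverted.
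\end{itemize}
Its \emph{\v{C}ech complex} has terms $L^{-1}=M(0)$ and
$$
L^k=\prod_{(W_0,\dots,W_k)}M(W_0+\dots+W_k)\qquad(k\ge0),
$$
where each $W_i$ runs through the subgroups of codimension $<j$. The coboundary is
$$
(dc)(W_0,\dots,W_{k})=\sum_{i=0}^{k}c(W_0,\dots,\widehat{W_i},\dots,W_{k}),
$$
each term being mapped to $M(W_0+\dots+W_k)$ by the functor. The products are finite, so $L^\bullet$ is a complex in $\Vtf$.
\end{defi}

\begin{pro}\label{cech}
If $M(0)$ has level $0$, then $L^k$ is free over $R$ for every $k\ge0$, and $0\to M(0)\to L^0\to\dots\to L^{j-1}$ is exact. Thus $M(0)$ is a $(\Vtf)$-$j$-syzygy.
\end{pro}

\begin{proof}[Proof of freeness]
Let $\codim W<j$ and write $M(W)=R\otimes_{R_W}N$. Since $R$ is free over $R_W$,
$$
\Tor_1^{R_W}(\F,M(W))\cong R\otimes_{R_W}\Tor_1^{R_W}(\F,N).
$$
By (F.2) with $U=0$, the left side has the same localization at $e_W$ as $\Tor_1^{R_W}(\F,M(0))=0$. By (R.1), $e_W$ acts injectively on the right side. So both sides vanish, and $\Tor_1^{R_W}(\F,N)=0$. Hence $N$ is free over $R_W$, and $M(W)$ is free over $R$. This applies to every factor of $L^k$.
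\end{proof}

\begin{proof}[Proof of exactness]
Let $\codim W<j$, and let $L^\bullet_W$ be the complex formed in the same way from the functor $U\mapsto M(U+W)$. By (F.2), the natural map $L^\bullet\to L_W^\bullet$ becomes an isomorphism when $e_W$ is inverted. The complex $L_W^\bullet$ is contractible: since $W+W=W$, the formula
$$
(hc)(W_0,\dots,W_{k-1})=c(W,W_0,\dots,W_{k-1})
$$
defines a map $h:L^k_W\to L_W^{k-1}$ for $k\ge0$, and $dh+hd=\mathrm{id}$ in all degrees, including $-1$. Therefore the cohomology of $L^\bullet$ is $p$-negligible for every $p<j$.

Put $K^0=M(0)$ and $K^p=L^{p-1}/dL^{p-2}$ for $p\ge1$. The coboundary induces a map $K^p\to L^p$ with kernel $H^{p-1}L^\bullet$ and cokernel $K^{p+1}$. As $L^p$ is free, Lemma~\ref{key} shows, successively for $p=0,\dots,j-1$, that $H^{p-1}L^\bullet=0$ and that $K^{p+1}$ has level $\le p+1$.
\end{proof}

\section{The topological complex}

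We first recall three classical facts. The third is the localization theorem, in its simplest form.

\begin{lem}\label{cells}
Let $(X,Y)$ be a pair of finite $V$-CW-complexes and $W$ a subgroup of $V$.

{\em (a)} $H^*_V(X,Y)$ is an object of $\Vtf$.

{\em (b)} If $W$ acts trivially on $X$, then $H^*_V(X,Y)$ is induced from $W$.

{\em (c)} If $X^W\subset Y$, then $H^*_V(X,Y)$ is $e_W$-torsion.
\end{lem}

\begin{proof}
For (b), choose a splitting $V\cong W\times V/W$. The K\"unneth formula gives $H^*_V(X,Y)\cong R\otimes_{R_W}H^*_{V/W}(X,Y)$.

For (a) and (c), attach the cells of $X-Y$ one at a time and use the long exact sequences. A cell $V/U\times(D^m,S^{m-1})$ has equivariant cohomology $\Sigma^mH^*U=\Sigma^mR/(U^\perp)$. This gives (a), because $R$ is noetherian. In case (c) we have $W\not\subset U$ for each such cell. So some form lies in $U^\perp-W^\perp$, and $e_W$ kills $H^*U$.
\end{proof}

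Now let $X$ be a finite $V$-CW-complex, and put
$$
K^p=H^*_V(X,F_{p-1}X),\qquad E^p=H^*_V(F_pX,F_{p-1}X).
$$
Thus $K^0=M=H^*_VX$. The triples $(X,F_pX,F_{p-1}X)$ give exact sequences of the form considered in \ref{couple}. By naturality of the connecting homomorphism, the resulting complex $K^0\to E^0\to E^1\to\cdots$ is $\Ctop X$, up to shifts.

The module $K^{p+1}$ is $p$-negligible by \ref{cells}(c). Two distinct subgroups $W,W'$ of codimension $p$ satisfy $X^W\cap X^{W'}=X^{W+W'}\subset F_{p-1}X$. So excision gives
$$
E^p\cong\bigoplus_{\codim W=p}H^*_V(X^W,X^W\cap F_{p-1}X),
$$
and $E^p$ has level $\le p$ by \ref{cells}(b) and \ref{level}(b).

\begin{proof}[Proof of Theorem~\ref{top}]
The implication (i)$\Rightarrow$(ii) is obvious.

\smallskip\noindent
\emph{(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv).} Apply \ref{descent}, with $N^p=L^p$ in the first case and $N^p=E^p$ in the second.

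\smallskip\noindent
\emph{(iv)$\Rightarrow$(iii).} Apply \ref{couple}.

\smallskip\noindent
\emph{(iv)$\Rightarrow$(i).} The functor $W\mapsto H^*_VX^W$ takes its values in $\Vtf$ by \ref{cells}(a). It satisfies (F.1) by \ref{cells}(b), and (F.2) by \ref{cells}(c) for the pair $(X^U,X^{U+W})$. Apply \ref{cech}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Take $j=n+2$. Then (iii) says that $\Ctop X$ is acyclic, and (iv) says that $M$ is free over $R$.
\end{proof}

\begin{scho}
Let $Y$ be the disjoint union of the $X^W$ with $\codim W<j$. If $H^*_VX$ is an $R$-$j$-syzygy, then the sequence
$$
0\to H^*_VX\to H^*_VY\to H^*_V(Y\times_XY)\to H^*_V(Y\times_XY\times_XY)\to\cdots,
$$
stopped at the $j$-fold fibre product, exhibits it as a $(\Vtf)$-$j$-syzygy.
\end{scho}

\section{The algebraic complex}

An injective resolution will now take the place of the space $X$.

\intertitle{Recollections on injectives}

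\begin{theo}[{Lannes and Zarati \cite[Th\'eor\`eme 0.13]{LZ}}]\label{LZ}
The injective hull in $V\text{-}\U$ of an object of $\Vtf$ is a finite direct sum of objects $R\otimes_{R_U}J$, where $U\subset V$ and $J$ is a finite object of $V/U\text{-}\U$.
\end{theo}

(The theorem also identifies the modules $J$, but we need only their finiteness.) Such a hull is again in $\Vtf$. Hence an object $M$ of $\Vtf$ has an injective resolution $M\to I^\bullet$ in $V\text{-}\U$ with terms
$$
I^k=\bigoplus_{U\subset V}I^k_U,\qquad I^k_U=R\otimes_{R_U}N_U^k,\qquad N^k_U\text{ finite}.
$$
We fix such a resolution, and we observe:

\medskip\noindent
$(*)$\quad\emph{$e_W$ acts injectively on $I^k_U$ if $W\subset U$, and nilpotently otherwise.}

\medskip\noindent
Indeed, in the first case $e_W$ divides $e_U$, and (R.1) applies. In the second case $e_W$ is divisible by a form in $U^\perp$, which acts nilpotently on the finite module $N^k_U$.

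The following lemma is familiar from the theory of the functors $\mathrm{Fix}$. We give a direct argument, in the spirit of Dwyer and Wilkerson \cite{DW}.

\begin{lem}\label{induced}
Let $N$ and $N'$ be objects of $V/W\text{-}\U$, with $N$ finitely generated over $R_W$. Every morphism $f:R\otimes_{R_W}N\to R\otimes_{R_W}N'$ in $V\text{-}\U$ is induced by a morphism $N\to N'$. Consequently, a complex in $V\text{-}\U$ whose terms have the form $R\otimes_{R_W}N$, with $N$ as above, has cohomology induced from $W$.
\end{lem}

\begin{proof}
As in (R.1), write the target as $B\otimes N'$ with $B=\F[u_1,\dots,u_d]$. The algebra $R_W$ acts on the second factor, and $A$ acts by the Cartan formula. Call the \emph{weight} of a nonzero element the largest degree in $B$ that occurs in it.

Let $y$ be homogeneous of weight $w>0$. Write its component of weight $w$ as $\sum b_i\otimes y_i$, with distinct monomials $b_i$ and nonzero $y_i$. The component of $\Sq^wy$ of weight $2w$ is $\sum b_i^2\otimes y_i$, which is nonzero. So the weights are unbounded on any $A$-submodule containing $y$. But $f(1\otimes N)$ is an $A$-submodule which is finitely generated over $R_W$, so the weights are bounded on it. Hence $f(1\otimes N)\subset1\otimes N'$, which is the first assertion. The second follows because $R$ is flat over $R_W$.
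\end{proof}

\intertitle{Proof of Theorem~\ref{alg}}

By $(*)$ and (R.1), every homomorphism from $I^k_U$ to a module induced from $W$ is zero unless $W\subset U$. So the summands $I_U^k$ with $\codim U\ge p$ lie in $F^pI^k$. The projections onto the other summands are among the morphisms that define $F^p$. Therefore
$$
F^pI^k=\bigoplus_{\codim U\ge p}I^k_U,\qquad\Gr^pI^k=\bigoplus_{\codim U=p}I^k_U .
$$
For the same reason, the differential of $\Gr^pI^\bullet$ has no component between distinct subgroups $U$. Put
$$
K^p=\bigoplus_{k\ge0}H^k(F^pI^\bullet),\qquad E^p=\bigoplus_{k\ge0}H^k(\Gr^pI^\bullet).
$$
Then $K^0=M$, and the sequences $0\to F^{p+1}I^\bullet\to F^pI^\bullet\to\Gr^pI^\bullet\to0$ give exact sequences of the form considered in \ref{couple}. The module $K^{p+1}$ is $p$-negligible by $(*)$. Each $H^k(\Gr^pI^\bullet)$, and hence $E^p$, has level $\le p$ by \ref{induced} and \ref{level}(b).

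As before, (i)$\Rightarrow$(ii) is obvious, and \ref{descent} gives (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv).

\begin{proof}[Proof of (iv)$\Rightarrow$(iii)]
By \ref{couple}, the sequence $0\to M\to E^0\to\dots\to E^{j-1}$ is exact. Its arrows send $M$ into $H^0(\Gr^0I^\bullet)$ and $H^k(\Gr^pI^\bullet)$ into $H^{k+1}(\Gr^{p+1}I^\bullet)$. So $M$ and the terms with $k=p$ form a direct summand of it, which is therefore exact. This summand is the part of $\Calg M$ in degrees $\le j-1$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
Let $I^\bullet(W)$ be the quotient of $I^\bullet$ by its $e_W$-torsion. By $(*)$,
$$
I^k(W)=\bigoplus_{U\supset W}I^k_U ,
$$
so $I^\bullet(W)$ is a complex in $\Vtf$. For $W\subset W'$, the projection $I^\bullet(W)\to I^\bullet(W')$ is a map of complexes. Thus $M(W):=H^0I^\bullet(W)$ defines a functor with values in $\Vtf$, and $M(0)=M$.

For $U\supset W$ we have $I^k_U=R\otimes_{R_W}(R_W\otimes_{R_U}N^k_U)$, and the module in parentheses is finitely generated over $R_W$. So \ref{induced} gives (F.1). The map $I^\bullet(U)\to I^\bullet(U+W)$ is surjective. Its kernel consists of the summands $I^k_Z$ with $Z\supset U$ and $Z\not\supset W$, which are $e_W$-torsion by $(*)$. Since localization is exact, this gives (F.2). Apply \ref{cech}.
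\end{proof}

The last assertion of Theorem~\ref{alg} is again the case $j=n+2$. This completes the proof.\hfill$\square$

\medskip
Finally, $I\mapsto I(W)$ is an additive functor, and a morphism of $\Vtf$ extends to the resolutions uniquely up to homotopy. So $M(W)$ is natural in $M$, and we also recover \cite[0.12]{BLSZ}:

\begin{scho}
The \v{C}ech complex $0\to M\to L^0\to\dots\to L^{j-1}$ depends functorially on the object $M$ of $\Vtf$. Whenever $M$ is an $R$-$j$-syzygy, it is exact and the $L^k$ are free over $R$.
\end{scho}

\end{document}
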